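# A sharp Bernstein theorem for stable singular minimal hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stable critical points of the potential energy $\int x_{n+1}^\alpha$, $\alpha>0$, in a halfspace of $\mathbb R^{n+1}$. We prove that the singular minimal surface equation has no stable entire solution if $n+\alpha<4+2\sqrt2$, a bound which is optimal for every $n\ge3$. For arbitrary real $\alpha$, the result was known for $n+\alpha<3+\sqrt5$. The proof rests on a curvature estimate, obtained by comparing the hypersurface with its dilations. Finally, we deduce height estimates for stable graphs and the existence of a lowest stable graph over a convex domain.

## 1. Introduction

Let $n\ge2$ and let $\alpha>0$ be a real number. We write the points of $\mathbb R^{n+1}$ as $X=(x,z)$, with $x\in\mathbb R^n$, and we denote by $\Pi$ the hyperplane $z=0$ and by $\vec a$ its upward unit normal. The potential energy of an oriented hypersurface $M$ lying above $\Pi$ is
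$$E(M)=\int_M d\mu,\qquad d\mu=z^\alpha\,dM .$$
Let $N$ be the Gauss map, $A=-dN$ the shape operator, $H=\operatorname{tr}A$ and $\nu=\langle N,\vec a\rangle$. The critical points of $E$ are characterized by
$$H=\alpha\,\frac{\nu}{z}\tag{1.1}$$
and are called *singular minimal hypersurfaces*. For the graph of a positive function $u$, this equation reads
$$\operatorname{div}\frac{Du}{W}=\frac{\alpha}{uW},\qquad W=\sqrt{1+|Du|^2}.\tag{1.2}$$
We say that $M$ is *stable* if the second variation of $E$ is non-negative, that is (see [7]),
$$\int_M S^2\phi^2\,d\mu\le\int_M|\nabla\phi|^2\,d\mu,\qquad S^2=|A|^2+\alpha\frac{\nu^2}{z^2},\tag{1.3}$$
for every Lipschitz function $\phi$ with compact support. A solution of (1.2) is stable if its graph is.

Some values of $\alpha$ have a special meaning. For $\alpha=1$, equation (1.2) describes a roof hanging under its own weight [2, 10]. If $\alpha$ is an integer, rotating $M$ about $\Pi$ produces a minimal hypersurface of dimension $n+\alpha$ [12]. For any real $\alpha$, the number
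$$m=n+\alpha$$
behaves as a dimension, although in general there is no minimal hypersurface behind it.

The simplest solutions of (1.1) are the vertical hyperplanes and the cone $z=\sqrt{\alpha/(n-1)}\,|x|$. There are also rotational solutions of (1.2) defined on all of $\mathbb R^n$, for every $n$ and $\alpha$ [9]. The Bernstein problem is therefore posed for stable solutions.

> **Problem A.** *For which $n$ and $\alpha$ does (1.2) have a stable entire solution?*

Dierkes proved that there is none if $m<3+\sqrt5=5.236\ldots$ [7], and he obtained curvature estimates in [8]. On the other hand, he found that the threshold for stable cones with an isolated singularity is $4+2\sqrt2=6.828\ldots$ [6]. If $\alpha$ is an integer, the theory of stable minimal hypersurfaces covers the cases $m\le6$ [1, 18, 19], now even without a bound on the area growth (see [15] and its references). For other $\alpha$, the interval between the two numbers has, to our knowledge, remained undecided. Results under growth conditions, or for rotational solutions, appear in [9, 11], and the weight $|X|^\alpha$ is studied in [5].

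The purpose of this paper is to close that gap. In Corollary 5.3 and Theorem 6.1 we prove:

> *If $n+\alpha<4+2\sqrt2$, equation (1.2) has no stable entire solution. If $n\ge3$ and $n+\alpha\ge4+2\sqrt2$, it has one.*

The non-existence statement is the new part, and it settles Problem A for all $n\ge3$. It also holds for $n=2$, where we do not claim that the bound is optimal. It extends to immersed hypersurfaces whose energy in balls of radius $R$ grows at most like $R^m$.

A second question is the local form of the first one.

> **Problem B.** *Can a stable graph come arbitrarily close to $\Pi$ while its boundary stays away from $\Pi$?*

In Corollary 5.5 we prove that this is impossible if $m<4+2\sqrt2$. In Section 7 we use this fact to show that, over a convex domain, the lowest boundary height which supports a stable graph is attained. For $n\ge3$, both conclusions fail as soon as $m\ge4+2\sqrt2$.

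López [16] studies compact singular minimal surfaces. He bounds the area by the divergence theorem, and he uses the dilations centered on $\Pi$, which preserve (1.1), to compare a surface with its own dilates and with dilated barriers. We use such comparisons, up to a first contact point, in Sections 5 and 7. The main step is in Section 4. The normal velocity $\psi=\langle X,N\rangle$ of the dilates of $M$ is a Jacobi field, and the area estimates of Section 3 bound it in a scale-invariant norm. We show that $\psi$ controls all the errors made in applying the argument of Simons [20] to a hypersurface that is not a cone. This avoids any regularity theory for limits of hypersurfaces at $\Pi$, where the weight degenerates. To pass from integral to pointwise bounds, we adapt the iteration of Bellettini [1]; see also [14].

## 2. Preliminaries and the tangency principle

Equation (1.1) and the stability condition are preserved by horizontal translations and by dilations centered on $\Pi$. A dilation of ratio $\lambda$ multiplies $\mu$ by $\lambda^m$ and $S$ by $1/\lambda$. We denote by $B_R$ the open ball of $\mathbb R^{n+1}$ of radius $R$ centered at a point of $\Pi$, which we take as the origin, and we put $r=|X|$.

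By a *singular minimal hypersurface in $B_R$*, $0<R\le\infty$, we mean a smooth proper immersion $X:M\to B_R$ with a global unit normal, such that $z>0$ and (1.1) hold in the interior of $M$, and $z=0$ on $\partial M$. The boundary may be empty. The function
$$k=\frac{\nu}{z}=\frac H\alpha$$
is smooth on $M$. In particular, $M$ meets $\Pi$ orthogonally along $\partial M$. The functions $\phi$ in (1.3) are not required to vanish on $\partial M$.

Integrals over $M$ are taken with respect to $\mu$, and $\int_{B_\rho}$ and $\mu(B_\rho)$ refer to $X^{-1}(B_\rho)$. The letter $C$ denotes positive constants depending only on $n$ and $\alpha$. Set
$$\operatorname{div}_\alpha Y=\operatorname{div}Y+\frac\alpha z\langle Y,\nabla z\rangle,\qquad \mathcal Lf=\operatorname{div}_\alpha\nabla f .$$
Since the weight vanishes on $\partial M$, we have $\int\operatorname{div}_\alpha Y=0$ for every Lipschitz tangent field $Y$ with compact support.

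The strong maximum principle [13, Th. 3.5], applied to the difference of two solutions, gives the following.

**Proposition 2.1 (Tangency principle).** *If two solutions $u\le v$ of (1.2) on a connected open set agree at one point, then $u=v$.*

We now compute the effect of dilations. Decompose the position vector as $X=T+\psi N$, with $T$ tangent to $M$. On any hypersurface,
$$\nabla^2z=\nu A,\qquad \nabla\nu=-A\nabla z,\qquad \nabla T=I+\psi A,\qquad\nabla\psi=-AT.$$
The second identity gives
$$z\nabla k=-A\nabla z-k\nabla z.\tag{2.1}$$

**Proposition 2.2.** *On a singular minimal hypersurface,*
$$\mathcal Lz=\frac\alpha z,\qquad \operatorname{div}_\alpha T=m,\qquad \mathcal L\psi+S^2\psi=0 .\tag{2.2}$$

*Proof.* The first identity follows from $\Delta z=\alpha\nu^2/z$ and $|\nabla z|^2=1-\nu^2$. The second follows from $\operatorname{div}T=n+\psi H$ and $\langle T,\nabla z\rangle=z-\psi\nu$. By the Codazzi equation,
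$$\Delta\psi=-\langle\nabla H,T\rangle-H-|A|^2\psi .$$
By (2.1), $\langle\nabla H,T\rangle=\frac\alpha z\langle\nabla\psi,\nabla z\rangle-H+\alpha k^2\psi$, and the third identity follows. ∎

The function $S$ is locally Lipschitz, and it is smooth where $S>0$. On this set we define
$$K=|\nabla A|^2+3\alpha|\nabla k|^2-|\nabla S|^2,$$
and we put $K=0$ where $S=0$. We finish this section with the weighted form of Simons' identity; compare [6, 7].

**Proposition 2.3.** *In the interior of a singular minimal hypersurface,*
$$\mathcal Lk+\frac2z\langle\nabla z,\nabla k\rangle+S^2k=0,\tag{2.3}$$
$$S\,\mathcal LS=K-S^4\quad\text{where }S>0.\tag{2.4}$$

*Proof.* Differentiating (2.1) and using the Codazzi equation, we find
$$\nabla^2k=-\frac1z\nabla_{\nabla z}A-kA^2-k^2A-\frac1z(dk\otimes dz+dz\otimes dk).$$
The trace of this equality is (2.3). Insert the same equality in the classical identity $\Delta A=\nabla^2H+HA^2-|A|^2A$ and take the product with $A$. Replacing $A\nabla z$ by means of (2.1), we obtain
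$$\tfrac12\mathcal L|A|^2=|\nabla A|^2+2\alpha|\nabla k|^2-|A|^2S^2+\frac{2\alpha k}z\langle\nabla z,\nabla k\rangle .$$
On the other hand, (2.3) gives
$$\tfrac\alpha2\mathcal Lk^2=\alpha|\nabla k|^2-\alpha k^2S^2-\frac{2\alpha k}z\langle\nabla z,\nabla k\rangle .$$
The sum of the two equations is (2.4). ∎

## 3. Area estimates

The results of this section do not require stability. We begin with a bound for the energy of a graph which does not depend on the solution. Let $\omega_n$ be the volume of the unit ball of $\mathbb R^n$.

**Proposition 3.1.** *The graph of a solution of (1.2) on a convex open set $\Omega$ satisfies $\mu(B_R)\le(n+1)\omega_nR^m$ for every $R>0$.*

*Proof.* Let $\Omega'$ be a convex domain compactly contained in $\Omega\cap\{|x|<R\}$. By convexity, $|\partial\Omega'|\le n\omega_nR^{n-1}$. Since the right hand side of (1.2) is positive,
$$\operatorname{div}\Big(\min\{u,R\}\frac{Du}W\Big)\ge \chi_{\{u<R\}}\frac{|Du|^2}W\ge\chi_{\{u<R\}}(W-1)$$
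almost everywhere. The divergence theorem yields
$$\int_{\Omega'\cap\{u<R\}}W\,dx\le|\Omega'|+R\,|\partial\Omega'|\le(n+1)\omega_nR^n .$$
We conclude by exhausting $\Omega\cap\{|x|<R\}$ and using that $z^\alpha\le R^\alpha$ in $B_R$. ∎

By the usual monotonicity argument, a bound for the energy also controls the velocity $\psi$ of the dilations.

**Proposition 3.2.** *Let $M$ be a singular minimal hypersurface in $B_R$, $R<\infty$, with $\mu(B_R)\le\Lambda R^m$. Then*
$$\mu(B_\rho)\le\Lambda\rho^m\quad(0<\rho\le R),\qquad\quad\int_{B_R}\frac{\psi^2}{r^{m+2}}\le\Lambda .\tag{3.1}$$

*Proof.* Because $|T|^2=r^2-\psi^2$, equation (2.2) gives $\operatorname{div}_\alpha(r^{-m}T)=m\psi^2r^{-m-2}$. For $0<\rho<s<R$, integrate the weighted divergence of $(\max\{r,\rho\}^{-m}-s^{-m})_+T$. The result is
$$\frac{\mu(B_s)}{s^m}-\frac{\mu(B_\rho)}{\rho^m}=\int_{B_s\setminus B_\rho}\frac{\psi^2}{r^{m+2}} .$$
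Both inequalities follow by letting $s\to R$. ∎

Finally, the number $m$ is also the dimension in the Sobolev inequality.

**Proposition 3.3.** *On a singular minimal hypersurface, every Lipschitz function $f$ with compact support satisfies*
$$\Big(\int|f|^{\frac{2m}{m-2}}\Big)^{\frac{m-2}m}\le C\int|\nabla f|^2 .\tag{3.2}$$

*Proof.* We may suppose $f\ge0$. Multiplying $\mathcal Lz=\alpha/z$ by $f$ and integrating, we have
$$\alpha\int\frac fz\le\int|\nabla f|.\tag{3.3}$$
The Michael–Simon inequality [17] states that
$$\Big(\int_M |h|^{\frac n{n-1}}dM\Big)^{\frac{n-1}n}\le c(n)\int_M(|\nabla h|+|Hh|)\,dM$$
for Lipschitz functions $h$ with compact support in the interior of $M$. Take $h=f\,(z^\alpha-\epsilon)_+$ and let $\epsilon\to0$. Since $|H|\le\alpha/z$, it follows from (3.3) that
$$\Big(\int_M(fz^\alpha)^{\frac n{n-1}}dM\Big)^{\frac{n-1}n}\le C\int|\nabla f| .\tag{3.4}$$
Now observe that
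$$f^{\frac m{m-1}}z^\alpha=\big((fz^\alpha)^{\frac n{n-1}}\big)^{\frac{n-1}{m-1}}\,\big(fz^{\alpha-1}\big)^{\frac\alpha{m-1}} .$$
Hölder's inequality, (3.3) and (3.4) give $\big(\int f^{m/(m-1)}\big)^{(m-1)/m}\le C\int|\nabla f|$. We obtain (3.2) by applying this to $f^{2(m-1)/(m-2)}$ and using the Cauchy–Schwarz inequality. ∎

## 4. An integral estimate of the curvature

In this section we prove the estimate in which the number $4+2\sqrt2$ appears. We need two lower bounds for $K$. The first one is the weighted form of an inequality of Schoen, Simon and Yau [19]. The second one replaces Simons' inequality for cones and holds on every singular minimal hypersurface.

**Proposition 4.1.** *At almost every point of $M$, and for every tangent vector $Y$,*
$$K\ge\frac2m|\nabla S|^2,\tag{4.1}$$
$$K\ge-2\langle Y,\nabla S^2\rangle-2|Y|^2S^2-2|AY|^2-4|AY|\,|\nabla S| .\tag{4.2}$$

*Proof.* Both sides vanish almost everywhere on $\{S=0\}$, so we work at a point where $S>0$. Choose an orthonormal frame that diagonalizes $A$ at this point, and recall that $A_{ij,l}$ is symmetric in its three indices. Put
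$$b_l=\sum_{i\ne l}A_{ii,l}^2+\alpha k_l^2 .$$
From $SS_l=\sum_iA_{ii}A_{ii,l}+\alpha kk_l$ we have $S_l^2\le A_{ll,l}^2+b_l$. From $\sum_iA_{ii,l}=\alpha k_l$ we have $A_{ll,l}^2\le(m-1)b_l$. Moreover,
$$|\nabla A|^2+3\alpha|\nabla k|^2\ge\sum_l(A_{ll,l}^2+3b_l).$$
Hence $K\ge2\sum_lb_l\ge\frac2m|\nabla S|^2$.

For (4.2), define the tensors
$$U_{ijl}=A_{ij,l}-\frac{S_l}SA_{ij},\qquad V_{ijl}=Y_iA_{jl}+Y_jA_{il}.$$
Expanding the squares, we see that
$$K=|U|^2+\alpha\Big|\nabla k-\frac kS\nabla S\Big|^2+2\alpha|\nabla k|^2 .$$
We also have
$$\langle U,V\rangle=\langle Y,\nabla|A|^2\rangle-\frac2S\langle AY,A\nabla S\rangle,\qquad|V|^2=2|Y|^2|A|^2+2|AY|^2 .$$
Now (4.2) follows from $|A\nabla S|\le S|\nabla S|$ and the inequalities
$$|U|^2\ge-2\langle U,V\rangle-|V|^2,\qquad|\nabla k|^2\ge-\langle Y,\nabla k^2\rangle-k^2|Y|^2 .\qquad ∎$$

Stability provides an upper bound for $K$. As in [1], we truncate the curvature and write $f_t=(S-t)_+$.

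**Proposition 4.2.** *If $M$ is stable and $\eta$ is a Lipschitz function with compact support, then for every $t>0$,*
$$\int_{\{S>t\}}\frac{f_t}SK\eta^2\le\int f_t^2|\nabla\eta|^2+t\int S^2f_t\,\eta^2 .\tag{4.3}$$
*As a consequence,*
$$\int K\eta^2\le\int S^2|\nabla\eta|^2 .\tag{4.4}$$

*Proof.* Take $\phi=f_t\eta$ in (1.3). An integration by parts and (2.4) give
$$\int S^2f_t^2\eta^2\le\int f_t^2|\nabla\eta|^2-\int_{\{S>t\}}f_t\,\eta^2\Big(\frac KS-S^3\Big).$$
This is (4.3), because $S-f_t=t$ where $f_t>0$. Letting $t\to0$, we obtain (4.4). ∎

**Theorem 4.3.** *Let $m<4+2\sqrt2$. If $M$ is a stable singular minimal hypersurface in $B_R$, $R<\infty$, with $\mu(B_R)\le\Lambda R^m$, then*
$$\int_{B_{R/4}}\frac{S^2}{r^{m-2}}\le C\Lambda .\tag{4.5}$$

*Proof.* By (1.3) with a radial cutoff function and (3.1),
$$\int_{B_s}S^2\le C\Lambda s^{m-2}\qquad(0<s\le R/2).\tag{4.6}$$
Fix $0<\rho<R/8$. Let $\zeta=\zeta(r)$ be the continuous function that is $1$ on $[2\rho,R/4]$, is $0$ outside $[\rho,R/2]$ and is linear on the two remaining intervals. Then $r|\zeta'|\le2$. By (4.6), the integral of $S^2r^{2-m}$ over the region where $\zeta'\ne0$ is at most $C\Lambda$. Put
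$$\sigma=\frac{m-4}2,\qquad\eta=r^{-\sigma}\zeta,\qquad\chi=r^{-2}\eta=r^{-m/2}\zeta .$$
Since $2<m<4+2\sqrt2$, we have $\sigma^2<2$. Consider the finite quantities
$$I_1=\int S^2r^{2-m}\zeta^2,\qquad I_2=\int|\nabla S|^2\eta^2,\qquad I_3=\int|\nabla\psi|^2\chi^2,\qquad\Theta=I_1+\Lambda .$$

From (4.4) and $|\nabla r|\le1$, we deduce
$$\int K\eta^2\le\int S^2|\nabla\eta|^2\le\sigma^2I_1+C\Lambda .\tag{4.7}$$
Using (4.1), and then (1.3) with $\phi=S\eta$, we obtain
$$I_2\le C\Theta,\qquad\int S^4\eta^2\le C\Theta .\tag{4.8}$$

*Claim.* $I_3\le C(\Lambda\Theta)^{1/2}$.

Multiply the equation $\mathcal L\psi+S^2\psi=0$ by $\psi\chi^2$ and integrate by parts. This gives
$$I_3\le2\int S^2\psi^2\chi^2+4\int\psi^2|\nabla\chi|^2 .$$
The last integral is at most $C\Lambda$ by (3.1), because $|\nabla\chi|^2\le Cr^{-m-2}$. For the other one, we use $|\psi|\le r$, (3.1) and (4.8):
$$\int S^2\psi^2\chi^2\le\Big(\int S^4\eta^2\Big)^{1/2}\Big(\int_{B_R}\frac{\psi^4}{r^{m+4}}\Big)^{1/2}\le C(\Theta\Lambda)^{1/2}.$$
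Since $\Lambda\le\Theta$, the claim is proved.

We now apply (4.2) with $Y=T/r^2$. For this field, $|Y|\le1/r$ and $|AY|=|\nabla\psi|/r^2$. Multiplying by $\eta^2$ and integrating the first term by parts, we find
$$\int K\eta^2\ge2\int S^2\operatorname{div}_\alpha(\zeta^2r^{2-m}T)-2I_1-2I_3-4(I_2I_3)^{1/2}.$$
By (2.2),
$$\operatorname{div}_\alpha(r^{2-m}T)=r^{2-m}\big(m-(m-2)|\nabla r|^2\big)\ge2r^{2-m}.$$
The term containing $\zeta'$ contributes at most $C\Lambda$ in absolute value. Therefore
$$\int K\eta^2\ge2I_1-C\Lambda-2I_3-4(I_2I_3)^{1/2}.$$
We compare this inequality with (4.7), and we use (4.8) and the claim. The conclusion is
$$(2-\sigma^2)\,\Theta\le C\Lambda+C\Lambda^{1/2}\Theta^{1/2}+C\Lambda^{1/4}\Theta^{3/4}\le C\Lambda^{1/4}\Theta^{3/4}.$$
Thus $\Theta\le C\Lambda$, with $C$ independent of $\rho$. Letting $\rho\to0$, we obtain (4.5). ∎

**Remark 4.4.** Inequality (4.6) bounds the contribution of each dyadic annulus to the integral in (4.5). The theorem says that the sum over all of them is bounded as well, so most of the contributions are small. An estimate of this kind plays a similar role for stable solutions of semilinear equations in [4].

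## 5. Curvature estimates, height estimates and non-existence results

We first show that a small integral of $S^2$ implies a pointwise bound. The proof follows the De Giorgi iteration of [1], which is carried out there for the curvature in dimensions at most six. Here we absorb the cubic term of (4.3) by a second use of stability, so no restriction on $m$ is needed. For related iterations without a weight, see [14].

**Proposition 5.1.** *There is $\epsilon=\epsilon(n,\alpha)>0$ such that, if $M$ is a stable singular minimal hypersurface in $B_\rho$ with $\int_{B_\rho}S^2\le\epsilon\rho^{m-2}$, then $S\le2/\rho$ in $B_{\rho/2}$.*

*Proof.* After a dilation, we suppose $\rho=1$.

*Claim.* For $1\le t\le2$ and every Lipschitz function $\eta$ with compact support,
$$G:=\int_{\{S>t\}}\frac{f_t}S|\nabla S|^2\eta^2\le C\int\big(f_t^2|\nabla\eta|^2+f_t\,\eta^2\big).\tag{5.1}$$

Let $L=32m$. Where $S>L$, we have $f_4^2\ge S^2/4\ge LS/4$. Hence, at every point,
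$$tS^2f_t\le2L^2f_t+\frac8LS^2f_4^2 .$$
Since $f_t/S\ge1/2$ where $S>4$, inequality (1.3) with $\phi=f_4\eta$ gives
$$\int S^2f_4^2\eta^2\le4G+2\int f_t^2|\nabla\eta|^2 .$$
Combining these two inequalities with (4.1) and (4.3), we obtain
$$\frac2mG\le\frac1mG+C\int\big(f_t^2|\nabla\eta|^2+f_t\,\eta^2\big),$$
which proves the claim.

For $j\ge0$, define
$$t_j=2-2^{-j},\qquad\rho_j=\tfrac12+2^{-j-1},\qquad a_j=\int_{B_{\rho_j}}f_{t_j}^2 .$$
Let $0\le\eta_j\le1$ have compact support in $B_{\rho_j}$, with $\eta_j=1$ in $B_{\rho_{j+1}}$ and $|\nabla\eta_j|\le2^{j+3}$. We use (5.1) with $t=(t_j+t_{j+1})/2$. For this value, $f_t\le2^{j+2}f_{t_j}^2$ everywhere, and $f_t/S\ge2^{-j-3}$ where $S>t_{j+1}$. It follows that
$$\int|\nabla(f_{t_{j+1}}\eta_j)|^2\le C\,8^ja_j .$$
The part of $B_{\rho_j}$ where $S>t_{j+1}$ has measure at most $4^{j+1}a_j$. Then Hölder's inequality and (3.2) yield
$$a_{j+1}\le C\,8^ja_j\,(4^{j+1}a_j)^{2/m}\le C_0\,32^j\,a_j^{1+2/m},$$
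where $C_0=C_0(n,\alpha)$. Choose $\epsilon$ so that $C_0\epsilon^{2/m}\le32^{-m/2}$. As $a_0\le\epsilon$, induction gives $a_j\le32^{-jm/2}\epsilon$. Thus $a_j\to0$, and $S\le2$ in $B_{1/2}$. ∎

We can now prove the main estimate.

**Theorem 5.2.** *Let $n+\alpha<4+2\sqrt2$ and $\Lambda>0$. Let $M$ be a stable singular minimal hypersurface in $B_R$, $R<\infty$, with $\mu(B_R)\le\Lambda R^{n+\alpha}$. Then*
$$|A|^2+\alpha\frac{\nu^2}{z^2}\le\frac1{(\delta R)^2}\quad\text{in }B_{\delta R},\qquad\text{where }\delta=\tfrac18e^{-C\Lambda}.$$

*Proof.* By Fubini's theorem and Theorem 4.3,
$$\int_0^{R/4}\Big(\rho^{2-m}\int_{B_\rho}S^2\Big)\frac{d\rho}\rho\le\frac1{m-2}\int_{B_{R/4}}\frac{S^2}{r^{m-2}}\le C_1\Lambda,$$
where $C_1=C_1(n,\alpha)$. Let $\epsilon$ be given by Proposition 5.1. The expression in parentheses cannot exceed $\epsilon$ on the whole interval $[\frac R4e^{-C_1\Lambda/\epsilon},\frac R4]$. For some $\rho$ in this interval we therefore have $S\le2/\rho$ in $B_{\rho/2}$. This is the result, with $C=C_1/\epsilon$. ∎

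As a first consequence, we obtain the non-existence part of the answer to Problem A.

**Corollary 5.3.** *Let $n+\alpha<4+2\sqrt2$.*

1. *If $M$ is a connected stable singular minimal hypersurface in $\mathbb R^{n+1}$ with $\liminf_{R\to\infty}R^{-m}\mu(B_R)<\infty$, then $M$ is the upper half of a vertical hyperplane.*
2. *Equation (1.2) has no stable solution defined on $\mathbb R^n$.*

*Proof.* In (1), we apply Theorem 5.2 with a fixed $\Lambda$ along a sequence $R\to\infty$. We obtain $A=0$ and $\nu=0$, and the conclusion follows because $M$ is connected and proper. An entire graph satisfies the growth condition by Proposition 3.1, and it is not vertical. This proves (2). ∎

We turn to Problem B. As in the height estimate of [16, §4], we use the dilates of a spherical cap. This time they approach the hypersurface from below.

**Theorem 5.4.** *Under the hypotheses of Theorem 5.2, suppose that $\partial M=\emptyset$. Then $M$ does not meet $B_{\delta'R}$, where $\delta'=\frac13\min\{1,\sqrt{\alpha/2}\}\,\delta$.*

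*Proof.* For $\lambda>0$, let
$$\mathcal D_\lambda=\{X:\ z\ge0,\ |X+\lambda\vec a|\le\sqrt2\,\lambda\}=\lambda\mathcal D_1 .$$
These compact sets increase with $\lambda$, and $B_{\lambda/3}\cap\{z\ge0\}\subset\mathcal D_\lambda\subset\overline{B_\lambda}$. Since $M$ is proper and does not meet $\Pi$, it is disjoint from $\mathcal D_\lambda$ for small $\lambda$.

Let $\lambda$ increase, and suppose that there is a first contact at a point $p$, for a value $\lambda_1<\delta R$. Then $M$ is tangent at $p$ to the spherical part of $\partial\mathcal D_{\lambda_1}$. Hence $|\nu(p)|\ge1/\sqrt2$ and $z(p)\le\lambda_1$. By Theorem 5.2,
$$\frac{\sqrt{\alpha/2}}{\lambda_1}\le S(p)\le\frac1{\delta R}.$$
Thus $M\cap\mathcal D_\lambda=\emptyset$ for all $\lambda<3\delta'R$, and the result follows. ∎

**Corollary 5.5.** *Let $n+\alpha<4+2\sqrt2$. There is $\delta_0=\delta_0(n,\alpha)>0$ such that every stable solution of (1.2) in a domain $\Omega$ satisfies*
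$$u(x)\ge\delta_0\operatorname{dist}(x,\partial\Omega).$$
*If $\Omega$ is bounded and convex and $u\in C(\overline\Omega)$, then also $u\ge\delta_0\min_{\partial\Omega}u$.*

*Proof.* Fix $x_0\in\Omega$ and center the balls at $(x_0,0)$. In the first case, take $R=\operatorname{dist}(x_0,\partial\Omega)$ and restrict $u$ to $\{|x-x_0|<R\}$. In the second case, take $R=\min_{\partial\Omega}u$, which we may suppose positive. In both cases, the part of the graph contained in $B_R$ is proper in $B_R$ and has no boundary. We apply Theorem 5.4 with $\Lambda=(n+1)\omega_n$, as permitted by Proposition 3.1. ∎

## 6. Rotational solutions and optimality

In this section we show that the bound $4+2\sqrt2$ cannot be improved when $n\ge3$. The stability of rotational solutions is studied in [9], and the use of an invariant region in the phase plane goes back to [3]. We make no claim of novelty here, but we give a proof in the exact range that we need.

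Let $p_0=\sqrt{\alpha/(n-1)}$. Let $u=u(s)$, $s=|x|$, be the smooth rotational solution of (1.2) with $u(0)=1$; see [9] for its existence. It satisfies
$$\frac{u''}{1+u'^2}+(n-1)\frac{u'}s=\frac\alpha u,\qquad u'(0)=0 .$$

**Theorem 6.1.** *If $n\ge3$ and $n+\alpha\ge4+2\sqrt2$, then $u$ is a stable entire solution of (1.2). Moreover, $u-su'>0$, and $u(s)/s$ decreases to $p_0$ as $s\to\infty$.*

*Proof.* Put $P=u'/p_0$ and $Q=p_0s/u$. Denoting by a dot the derivative with respect to $\log s$, we have
$$\dot P=(n-1+\alpha P^2)(Q-P),\qquad\dot Q=Q(1-PQ).$$
Let $\gamma=1+\sqrt2$ and define
$$b(P)=1-\frac{(1-P)(2-P)}\gamma,\qquad\mathcal T=\{(P,Q):\ 0<P<1,\ P<Q<b(P)\}.$$
As $s\to0$, we have $(P,Q)\to(0,0)$ and $P/Q\to(n-1)/n$. Since $b(0)>0$, the orbit lies in $\mathcal T$ for small $s$.

*Claim.* The orbit does not leave $\mathcal T$.

In $\mathcal T$ both $P$ and $Q$ increase, so the orbit does not reach $P=0$. It does not reach the equilibrium $(1,1)$ in finite time. On the segment $0<P=Q<1$ we have $\dot Q>0=\dot P$, so the field points into $\mathcal T$.

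It remains to consider the arc $Q=b(P)$, $0<P<1$. Writing $y=1-P$, we have on this arc
$$b'=\frac{1+2y}\gamma,\quad Q-P=\frac{y(\sqrt2-y)}\gamma,\quad Q=\frac{\gamma-y-y^2}\gamma,\quad1-PQ=\frac{y(\gamma+1-y^2)}\gamma .$$
The hypotheses on $n$ and $\alpha$ give
$$n-1+\alpha P^2=(n-1)(1-P^2)+(m-1)P^2\ge2+(1+2\sqrt2)P^2 .$$
Substituting and expanding, we obtain $b'\dot P-\dot Q\ge y^2q(y)/\gamma^2$, where
$$q(y)=(3\sqrt2-1)-(13+\sqrt2)\,y+(10+8\sqrt2)\,y^2-(3+4\sqrt2)\,y^3 .$$
A comparison of coefficients shows that, for $0\le y\le1$,
$$q(y)>3.1-14.6\,y+21.2\,y^2-8.8\,y^3=(1-2y)^2(3.1-2.2\,y)\ge0 .$$
Thus the field points into $\mathcal T$ along the arc too, and the claim is proved.

By the claim, $0<u'<p_0$ for $s>0$, so $u$ is entire. The orbit is monotone and bounded, hence it converges to the equilibrium $(1,1)$. This gives the assertion on $u/s$. Finally, $PQ<1$ means that $u-su'>0$, that is, $\psi>0$ on the graph. By (2.2), every $\phi$ with compact support satisfies
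$$\int\big(|\nabla\phi|^2-S^2\phi^2\big)=\int\psi^2\,|\nabla(\phi/\psi)|^2\ge0 .\qquad ∎$$

**Remark 6.2.** In the range of Theorem 6.1, the dilates $u_\lambda(x)=\lambda u(|x|/\lambda)$ are stable, they lie above the cone $z=p_0|x|$, and $u_\lambda(0)=\lambda$. Letting $\lambda\to0$, we see that Theorems 5.2 and 5.4 and both estimates of Corollary 5.5 fail in that range.

## 7. The lowest stable graph over a convex domain

Let $\Omega\subset\mathbb R^n$ be a bounded convex domain with smooth boundary. Denote by $\mathcal I(\Omega)$ the set of heights $c>0$ for which (1.2) has a stable solution $u\in C^2(\overline\Omega)$ with $u=c$ on $\partial\Omega$. Existence and non-existence results for the Dirichlet problem were given in [10]. We ask what happens when the boundary is lowered as far as possible. This is the counterpart, for hanging roofs, of the problem of the extremal solution of a semilinear equation [4].

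**Theorem 7.1.**

1. *If $n+\alpha<4+2\sqrt2$, then $\mathcal I(\Omega)$ has a minimum.*
2. *If $n\ge3$, $n+\alpha\ge4+2\sqrt2$ and $\Omega$ is the unit ball, then $\mathcal I(\Omega)=(p_0,\infty)$. For $c\le p_0$ there is no solution with boundary value $c$, stable or not.*

*Proof.* We write (1.2) as $\mathcal M[u]=\alpha/u$, where $\mathcal M[u]=\Delta u-W^{-2}D^2u(Du,Du)$. A solution has no interior maximum, so $u\le c$.

(1) The function $u=c+v$ is a solution if $\mathcal M[v]=\alpha\tau/(1+\tau v)$, where $\tau=1/c$. By the implicit function theorem at $(\tau,v)=(0,0)$, there are solutions for large $c$, with $v=0$ on $\partial\Omega$ and $v\to0$ in $C^2(\overline\Omega)$ as $c\to\infty$. Then $S\to0$ and $u/c\to1$ uniformly, so these solutions are stable by the Poincaré inequality. Thus $\mathcal I(\Omega)\ne\emptyset$.

The number $c_*=\inf\mathcal I(\Omega)$ is positive by the first estimate of Corollary 5.5. Let $u_j$ be stable solutions with boundary values $c_j\searrow c_*$. By the second estimate, $\delta_0c_*\le u_j\le c_1$. In particular, $\mathcal M[u_j]\le L$, where $L=\alpha/(\delta_0c_*)$.

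Fix $x_0\in\partial\Omega$, with inner unit normal $e$, and let $t=\langle x-x_0,e\rangle$. This function is positive in $\Omega$. Choose $\theta\in(0,\pi/2)$ with $\log\sin\theta\le-Lc_1$, and consider the cylindrical barrier
$$w=c_j+\frac1L\log\frac{\sin\theta}{\sin(Lt+\theta)},\qquad0\le t\le t_1=\frac{\pi/2-\theta}L .$$
It satisfies $\mathcal M[w]=L$ and $w\le c_j$, and $w\le0$ for $t=t_1$. By the comparison principle [13, Th. 10.1], $w\le u_j\le c_j$ in $\Omega\cap\{t<t_1\}$. Hence $|Du_j(x_0)|\le\cot\theta$.

By (2.3), the positive function $k=1/(u_jW)$ attains its minimum on the boundary. Therefore $u_jW\le c_1/\sin\theta$ in $\Omega$, and the functions $u_j$ are bounded in $C^1(\overline\Omega)$. The global Hölder estimate for the gradient and the Schauder estimates [13, Ths. 13.7 and 6.6] bound them in $C^{2,\beta}(\overline\Omega)$ for some $\beta>0$. A subsequence converges in $C^2(\overline\Omega)$ to a positive solution with boundary value $c_*$. Inequality (1.3) passes to the limit, so $c_*\in\mathcal I(\Omega)$.

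(2) By Theorem 6.1, the boundary values $\lambda u(1/\lambda)$ of the stable solutions $u_\lambda$ fill the interval $(p_0,\infty)$. Suppose that $v$ is a solution with boundary value $c\le p_0$. For large $\lambda$ we have $u_\lambda>v$ in $\overline\Omega$, whereas $u_\lambda(0)<v(0)$ for small $\lambda$. As $\lambda$ decreases, there is a first value $\lambda_1>0$ for which the two graphs touch. The contact point is interior, because $u_{\lambda_1}>p_0\ge c$ on $\partial\Omega$. The tangency principle gives $v=u_{\lambda_1}$, which contradicts the boundary values. ∎
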